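\documentclass[leqno]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Map}{\operatorname{Map}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{propo}[subsection]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title{NOT EVERY SIMPLY CONNECTED ACYCLIC SHEAF\\ IS CONTRACTIBLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Acyclic spaces and maps owe their importance to Quillen's plus construction
and its use in algebraic $K$-theory; see Hausmann and Husemoller~\cite{HH}.
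A space is acyclic when its suspension is contractible. In this form the
notion makes sense in any $\infty$-topos, where it has been studied by
Raptis~\cite{Raptis} and Hoyois~\cite{Hoyois}. Some years later, Buchholtz,
de Jong and Rijke~\cite{BJR} developed it in homotopy type theory. The
classical theory rests on the fact that a simply connected acyclic space is
contractible. The usual proof shows that all homotopy groups vanish and then
appeals to Whitehead's theorem, so it is valid only in $\infty$-topoi that
are \emph{hypercomplete}. Hoyois raised the question whether this
restriction is needed. Buchholtz, de Jong and Rijke named the statement the
\emph{plus principle}, took it as an additional axiom, and left open whether
it can be proved. They report that it holds for parametrised spectra, where
Whitehead's theorem fails. To our knowledge, no $\infty$-topos has been
known in which the principle is false.

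We answer the question, and determine exactly which paracompact spaces give
counterexamples.

\medskip

\noindent\textbf{Theorem.} \emph{The plus principle fails for sheaves on the
Hilbert cube. For sheaves on a paracompact Hausdorff space, it is equivalent
to hypercompleteness, and both hold precisely when the space has property~C.}

\medskip

Property~C is a classical weakening of finite-dimensionality, due to
Haver~\cite{Haver} and Addis and Gresham~\cite{AG}. The theorem thus also
locates the dividing line between two results of Lurie: sheaves on a
paracompact space of finite covering dimension are hypercomplete, and sheaves
on the Hilbert cube are not~\cite[\S7.2 and Counterexample~6.5.4.8]{HTT}.

One step resembles an argument of Feller, Garner, Kock, Proulx and
Weber~\cite{FGKPW}, who proved that $2$-Segal spaces are unital. Their
hypothesis makes certain squares pullbacks. The one square it does not reach
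directly lies at the bottom of an infinite family, and they exhibit it as a
retract of a square higher up. The plus principle also says that certain
squares are pullbacks. We put a square about which it says nothing at the
bottom of an infinite sequence, and show that after looping this square is a
retract of the colimit, to which the principle does apply. The projections
and inclusions of a wedge take the place of face and degeneracy maps. The
sequence itself imitates the classical construction of acyclic groups as
unions of free groups, with each generator sent to a commutator
(see~\cite{BC}). The arguments involving property~C are sheaf-theoretic
versions of ideas in Uspenskij's selection theorem~\cite{Uspenskij}.

\section{Definitions and theorem}

Throughout, $\X$ is an $\infty$-topos with terminal object $1$, and
\emph{contractible} means equivalent to $1$. An object is
\emph{$n$-connected} if its $n$-truncation is contractible. For $n=-1,0,1$ we
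say \emph{inhabited}, \emph{connected} and \emph{simply connected}. An object
is \emph{$\infty$-connected} if it is $n$-connected for all $n$, and a map is
$\infty$-connected if it is so as an object of the slice over its target. We
call $\X$ \emph{hypercomplete} if all such maps are equivalences. We write
$SP=1\amalg_P1$ for the suspension of $P$, pointed by one of the two copies
of $1$. If $P$ is pointed, this is the underlying object of the reduced
suspension $\Sigma P$. For a topological space $T$, we write $\Sh(T)$ for the
$\infty$-topos of sheaves of spaces on $T$, and regard open subsets as
subobjects of $1$.

\begin{defi}
  (cf.~\cite{Hoyois},~\cite{BJR})
  For an object $P$, let $Q(P)$ be the square
  \[
    \xymatrix{ P \ar[r]\ar[d] & 1 \ar[d] \\ 1 \ar[r] & 1\rlap{ .} }
  \]
  It is a pullback if and only if $P$ is contractible. We call $P$
  \emph{acyclic} if it is a pushout, that is, if $SP$ is contractible. We say
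  that $\X$ satisfies the \emph{plus principle} if, for every simply
  connected $P$, the square $Q(P)$ is a pullback as soon as it is a pushout.
\end{defi}

\begin{defi}
  The \emph{join} $P\star P'$ is the pushout of
  $P\leftarrow P\times P'\to P'$. This is a symmetric monoidal structure with
  unit $\emptyset$, and it preserves filtered colimits in each variable. The
  \emph{join of a family} of objects is the filtered colimit of the joins of
  its finite subfamilies.
\end{defi}

\begin{defi}
  (cf.~\cite{AG})
  A \emph{C-refinement} of a sequence $\U_1,\U_2,\dots$ of open covers of $T$
  is a sequence $\V_1,\V_2,\dots$ such that each $\V_n$ is a family of
  pairwise disjoint open sets, each member of $\V_n$ lies in a member of
  $\U_n$, and $\bigcup_n\V_n$ covers $T$. The space $T$ has
  \emph{property~C} if every sequence of open covers has a C-refinement.
\end{defi}

\begin{thm}
  \emph{(1)} If an $\infty$-topos satisfies the plus principle, then the join
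  of any infinite sequence of inhabited objects in it is contractible.

  \emph{(2)} For a paracompact Hausdorff space $T$, the following are
  equivalent:
  \begin{itemize}
    \item[\rm(a)] $\Sh(T)$ satisfies the plus principle;
    \item[\rm(b)] the join of any infinite sequence of inhabited sheaves on
      $T$ is contractible;
    \item[\rm(c)] $T$ has property~C;
    \item[\rm(d)] $\Sh(T)$ is hypercomplete.
  \end{itemize}
\end{thm}

\begin{cor}
  On the Hilbert cube there is a sheaf of spaces that is simply connected and
  acyclic but not contractible.
\end{cor}

It follows that the plus principle cannot be proved in any type theory that
admits an interpretation in every $\infty$-topos. By Shulman~\cite{Shulman},
homotopy type theory is of this kind.

\section{The proof}

The main step is the following.

\begin{propo}\label{main}
  Let $A$ be a pointed connected object of $\X$ which is a pointed retract of
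  $A\wedge A$. Then there is a pointed, simply connected, acyclic object $X$
  such that $Q(\Omega\Sigma A)$ is a retract of $Q(\Omega X)$.
\end{propo}

We need two lemmas that are familiar for spaces and remain true in any
$\infty$-topos. Both are proved in the appendix. The first goes back to
Ganea~\cite{Ganea}; for $\infty$-topoi see also Deval\-a\-purkar and
Haine~\cite{DH}.

\begin{lem}\label{wedge}
  Let $Y$ and $Z$ be pointed objects, and let $i\colon F\to Y\vee Z$ be the
  fibre of the canonical map $Y\vee Z\to Y\times Z$. Then
  \begin{itemize}
    \item[\rm(i)] $F\simeq\Sigma(\Omega Y\wedge\Omega Z)$ as pointed objects;
    \item[\rm(ii)] $\Sigma i$ is null;
    \item[\rm(iii)] $\Omega i$ has a retraction.
  \end{itemize}
\end{lem}

\begin{lem}\label{join}
  There is a pointed equivalence $S(P\star P')\simeq SP\wedge SP'$ for all
  objects $P,P'$. The join of an infinite sequence of inhabited objects is
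  $\infty$-connected.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{main}]
  Put $A_0=A$ and $A_{k+1}=A_k\vee A_k$, so that $A_k$ is a wedge of $2^k$
  copies of $A$. The smash product distributes over wedges. Hence
  $A_k\wedge A_k$ has as a wedge summand its diagonal part, a wedge of $2^k$
  copies of $A\wedge A$. It follows that $A_k$ is a retract of
  $A_k\wedge A_k$.

  Put $X_k=\Sigma A_k$, so that $X_{k+1}=X_k\vee X_k$. By a triangle identity
  for the adjunction $\Sigma\dashv\Omega$, the object $\Sigma A_k$ is a
  retract of $\Sigma\Omega X_k$. Since the suspension can be moved from one
  smash factor to the other, each of the objects
  \[
    X_k,\qquad \Sigma(A_k\wedge A_k),\qquad
    \Sigma(\Omega X_k\wedge A_k),\qquad
    \Sigma(\Omega X_k\wedge\Omega X_k)
  \]
  is a pointed retract of the next. By Lemma~\ref{wedge}(i), the last of them
  is the fibre $F_k$ of $X_k\vee X_k\to X_k\times X_k$. Let $u_k$ be the
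  composite
  \[
    X_k\longrightarrow F_k\xrightarrow{\ i\ }X_k\vee X_k=X_{k+1},
  \]
  whose first map has a pointed retraction. By Lemma~\ref{wedge}(ii)
  and~(iii), the map $\Sigma u_k$ is null, and $\Omega u_k$ has a retraction
  $r_k$. Define
  \[
    X=\colim\bigl(X_0\xrightarrow{u_0}X_1\xrightarrow{u_1}X_2\to\cdots\bigr).
  \]

  Each $X_k$ is the suspension of a connected object, and so is simply
  connected. As truncation preserves colimits, $X$ is simply connected too.
  The object $\Sigma X$ is the colimit of the maps $\Sigma u_k$, each of
  which factors through $1$. It is therefore the colimit of a sequence in
  which $1$ occurs cofinally, and so is contractible. Thus $X$ is acyclic.

  Filtered colimits in an $\infty$-topos commute with finite limits, so
  $\Omega X\simeq\colim\Omega X_k$. Let $\rho_0$ be the identity of
  $\Omega X_0$, and put $\rho_{k+1}=\rho_kr_k$. Then
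  $\rho_{k+1}\circ\Omega u_k\simeq\rho_k$, which gives the diagram
  \[
    \xymatrix@C=3.5em{
      \Omega X_0 \ar[r]^{\Omega u_0}\ar@{=}[d] &
      \Omega X_1 \ar[r]^{\Omega u_1}\ar[d]^{\rho_1} &
      \Omega X_2 \ar[r]\ar[d]^{\rho_2} & \cdots \\
      \Omega X_0 \ar@{=}[r] & \Omega X_0 \ar@{=}[r] &
      \Omega X_0 \ar@{=}[r] & \cdots\rlap{ .}
    }
  \]
  No further coherence is required for a map of sequential diagrams. On
  colimits we obtain a retraction of $\Omega X_0\to\Omega X$. Applying the
  functor $Q$ exhibits $Q(\Omega\Sigma A)=Q(\Omega X_0)$ as a retract of
  $Q(\Omega X)$.
\end{proof}

\begin{proof}[Proof of part (1) of the Theorem]
  Let $(E_n)_{n\in\N}$ be inhabited objects. For each infinite subset
  $N\subseteq\N$, let $J_N$ be the join of $(E_n)_{n\in N}$, and put
  \[
    A=\bigvee_{N}SJ_N .
  \]
  Choose for each $N$ a partition $N=N'\sqcup N''$ into two infinite sets.
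  Then $J_N\simeq J_{N'}\star J_{N''}$, so
  $SJ_N\simeq SJ_{N'}\wedge SJ_{N''}$ by Lemma~\ref{join}. The function
  $N\mapsto(N',N'')$ is injective. Hence $A$ is a wedge summand, and so a
  retract, of
  \[
    A\wedge A\simeq\bigvee_{(N_1,N_2)}SJ_{N_1}\wedge SJ_{N_2}.
  \]
  Since $A$ is connected, Proposition~\ref{main} provides an object $X$.

  By the plus principle $Q(X)$ is a pullback, and hence so is $Q(\Omega X)$.
  A retract of a pullback square is a pullback (the dual
  of~\cite[Lemma~5.1.6.3]{HTT}), so $Q(\Omega\Sigma A)$ is a pullback. The
  connected object $\Sigma A$ thus has contractible loops, and is therefore
  contractible. So is its retract $\Sigma SJ_{\N}$.

  By Lemma~\ref{join}, both $J_{\N}$ and $SJ_{\N}$ are simply connected. We
  have just seen that $SJ_{\N}$ is acyclic, so by the plus principle it is
  contractible. This says that $J_{\N}$ is acyclic, and a final application
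  of the principle shows that $J_{\N}$ is contractible.
\end{proof}

From now on $T$ is a paracompact Hausdorff space, and $\B$ is the poset of its
open $F_\sigma$ subsets. We use the following facts
from~\cite[\S\S7.1.1 and 7.1.3]{HTT}.
\begin{itemize}
  \item[(P1)] The members of $\B$ are paracompact, and they form a basis
    closed under finite intersections. Restriction identifies $\Sh(T)$ with
    the $\infty$-category of sheaves on $\B$.
  \item[(P2)] Let $Y\to T$ be continuous. For $U\in\B$, let $G_Y(U)$ be the
    Kan complex whose $k$-simplices are the continuous maps
    $U\times\Delta^k\to Y$ over $T$. Then $G_Y$ is a sheaf on $\B$.
\end{itemize}
An open cover $\U=(U_a)_a$ of $T$ determines an inhabited sheaf
$E(\U)=\coprod_aU_a$. For a sequence $\U_\bullet$ of open covers, we write
$J(\U_\bullet)$ for the join of the sheaves $E(\U_n)$.

\begin{propo}\label{section}
  The sheaf $J(\U_\bullet)$ has a global section if and only if $\U_\bullet$
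  has a C-refinement.
\end{propo}

\begin{proof}
  Let $\V_\bullet$ be a C-refinement, and let $V_n$ be the union of $\V_n$.
  As the members of $\V_n$ are disjoint, $V_n$ is their coproduct in
  $\Sh(T)$, so there is a map $V_n\to E(\U_n)$. The join of a family of
  subobjects of $1$ is their union, which for the $V_n$ is $T$. Joining the
  maps $V_n\to E(\U_n)$ therefore gives a global section of $J(\U_\bullet)$.

  For the converse, write $\U_n=(U_a)_{a\in I_n}$ with the index sets $I_n$
  disjoint. Order $\bigcup_nI_n$ by declaring $a<b$ when $a\in I_m$ and
  $b\in I_n$ with $m<n$, and let $K$ be the nerve of this poset. For
  $U\in\B$, let $K(U)\subseteq K$ be the nerve of the subposet
  $\{a: U\subseteq U_a\}$. Then $K(U)$ is the join of the sets
  $P_n(U)=\{a\in I_n:U\subseteq U_a\}$, naturally in $U$. The presheaf $P_n$
  sheafifies to $E(\U_n)$. Sheafification preserves colimits and finite
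  products, and hence joins. So the presheaf $K(-)$ sheafifies to
  $J(\U_\bullet)$.

  Let $Y\subseteq T\times|K|$ consist of the pairs $(x,y)$ such that
  $x\in U_a$ whenever $y$ lies in the open star of the vertex $a$. A
  $k$-simplex of $K(U)$ determines a map $U\times\Delta^k\to Y$ over $T$.
  This defines a map of presheaves $K(-)\to G_Y$, which by (P2) induces a map
  $J(\U_\bullet)\to G_Y$. A global section of $J(\U_\bullet)$ thus yields a
  continuous map $s\colon T\to|K|$ whose graph lies in $Y$. Let $V_a$ be the
  preimage under $s$ of the open star of $a$. The sets $V_a$ are open, they
  cover $T$, and $V_a\subseteq U_a$. For fixed $n$, the sets $V_a$ with
  $a\in I_n$ are pairwise disjoint, since no simplex of $K$ has two distinct
  vertices in $I_n$. So they form a C-refinement.
\end{proof}

Hypercompletion is a left exact localisation that inverts precisely the
$\infty$-connected maps~\cite[\S6.5.2]{HTT}. Consequently, if $F$ is
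$\infty$-connected and $K$ is a finite complex, then the diagonal $F\to F^K$
is $\infty$-connected. In particular it is an effective epimorphism.

\begin{propo}\label{dominate}
  Every $\infty$-connected sheaf $F$ on $T$ receives a map from
  $J(\U_\bullet)$, for some sequence $\U_\bullet$ of open covers.
\end{propo}

\begin{proof}
  By a \emph{scale} we mean a family $\varphi$ of continuous functions
  $\varphi_a\colon T\to[0,\infty)$ such that the sets $\{\varphi_a>0\}$ are
  locally finite and the sets $\{\varphi_a>1\}$ cover $T$. Every open cover
  is refined by the sets $\{\varphi_a>0\}$ of some scale: take a locally
  finite partition of unity $(\psi_a)$ subordinate to the cover, and put
  $\varphi_a=2\psi_a/\max_b\psi_b$. For $0<t\leqslant1$, put
  $E_\varphi(t)=\coprod_a\{\varphi_a>t\}$.

  For $t<t'$, the inclusion $E_\varphi(t')\to E_\varphi(t)$ factors locally
  through the constant sheaf on a finite set. Indeed, given $x\in T$, let
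  $I$ be the finite set $\{a:\varphi_a(x)>t\}$. By local finiteness, $x$ has
  an open neighbourhood $V$ on which $\varphi_a>t$ for all $a\in I$ and
  $\varphi_a<t'$ for all $a\notin I$. Over $V$, the inclusion factors through
  $\coprod_{a\in I}V$.

  Put $t_n=n/(n+1)$. We construct inductively scales $\varphi^n$ for
  $n\geqslant1$, and maps
  \[
    g_n\colon J_n(t_n)\longrightarrow F,
    \qquad\text{where}\quad
    J_n(t)=E_{\varphi^1}(t)\star\dots\star E_{\varphi^n}(t),
  \]
  starting from $J_0(t)=\emptyset$. We do so in such a way that $g_{n+1}$
  extends the composite
  \[
    g_n'\colon J_n(t_{n+1})\longrightarrow J_n(t_n)\xrightarrow{\ g_n\ }F.
  \]

  Suppose $g_n$ has been constructed. By the preceding paragraph, each point
  of $T$ has an open neighbourhood $V$ over which $g'_n$ factors through the
  constant sheaf on a finite complex $K$, namely a join of $n$ finite sets.
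  The resulting map from this constant sheaf to $F|_V$ is a section of $F^K$
  over $V$. After shrinking $V$, it lifts along the effective epimorphism
  $F\to F^K$. We thus obtain a section $\sigma_V\colon V\to F$, together with
  a homotopy between the two maps $J_n(t_{n+1})\times V\to F$ given by $g'_n$
  and by $\sigma_V$.

  Choose a scale $\varphi^{n+1}$ such that each set $\{\varphi^{n+1}_a>0\}$
  lies in one of these neighbourhoods. Then $E=E_{\varphi^{n+1}}(t_{n+1})$ is
  a coproduct of open sets, each contained in some $V$. Restricting the
  sections and the homotopies to the summands gives a commuting square
  \[
    \xymatrix{
      J_n(t_{n+1})\times E \ar[r]\ar[d] & E \ar[d] \\
      J_n(t_{n+1}) \ar[r]_-{g'_n} & F\rlap{ .}
    }
  \]
  This is a map $g_{n+1}$ from $J_n(t_{n+1})\star E=J_{n+1}(t_{n+1})$ to $F$
  extending $g'_n$, as required.

  The composites $J_n(1)\to J_n(t_n)\to F$ are compatible up to homotopy, and
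  so define a map $\colim_nJ_n(1)\to F$. Its source is $J(\U_\bullet)$, where
  $\U_n$ is the cover by the sets $\{\varphi^n_a>1\}$.
\end{proof}

\begin{proof}[Proof of part (2) of the Theorem]
  Part~(1) gives (a)$\Rightarrow$(b), and Proposition~\ref{section} gives
  (b)$\Rightarrow$(c).

  For (c)$\Rightarrow$(d), we first recall why each $U\in\B$ inherits
  property~C. Write $U$ as a union of closed subsets $Z_m$ of $T$, and
  partition the positive integers into infinite sets $N_m$. Let $\U_\bullet$
  be a sequence of open covers of $U$. For each $m$, choose a C-refinement of
  the covers $\U_n\cup\{T\setminus Z_m\}$ of $T$, for $n\in N_m$, and discard
  the members that miss $Z_m$. The remaining families refine the $\U_n$ and
  cover $Z_m$. Taken together for all $m$, they form a C-refinement of
  $\U_\bullet$.

  By (P1), Propositions~\ref{section} and~\ref{dominate} apply to $U$. They
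  show that every $\infty$-connected sheaf $F$ on $U$ has a global section.
  In fact $F(U)$ is contractible. To see this, regard a map $S^k\to F(U)$,
  for $k\geqslant0$, as a global section of $F^{S^k}$. The pullback of
  $F\to F^{S^k}$ along this section is $\infty$-connected, and so has a
  global section. This means that the given map is homotopic to a constant
  one.

  Now let $f\colon G\to H$ be an $\infty$-connected map in $\Sh(T)$, and let
  $U\in\B$. The fibre of $G(U)\to H(U)$ over a point $U\to H$ is the space of
  global sections of the $\infty$-connected sheaf $U\times_HG$ on $U$, which
  is contractible. So $f$ is an equivalence on every member of $\B$, and by
  (P1) it is an equivalence.

  The implication (d)$\Rightarrow$(a) is the known one. The stalks of a
  simply connected acyclic sheaf are simply connected acyclic spaces, and are
  contractible by the theorems of Hurewicz and Whitehead. Hence all homotopy
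  sheaves are trivial, and the sheaf is $\infty$-connected. By~(d) it is
  contractible.
\end{proof}

\begin{proof}[Proof of the Corollary]
  By the Theorem, it is enough to recall why $[0,1]^{\N}$ does not have
  property~C. Let $\U_n$ consist of the two sets $\{x_n<1\}$ and $\{x_n>0\}$,
  and suppose that $\V_\bullet$ is a C-refinement. By compactness,
  $\V_1,\dots,\V_m$ already cover for some $m$. Divide the members of each
  $\V_n$ into two groups, whose unions are disjoint open sets
  $V_n^-\subseteq\{x_n<1\}$ and $V_n^+\subseteq\{x_n>0\}$. Let
  $(\psi_n^\pm)_{n\leqslant m}$ be a partition of unity subordinate to these
  sets, and put $f_n=\psi_n^+-\psi_n^-$. Then $f_n\leqslant0$ where $x_n=0$,
  and $f_n\geqslant0$ where $x_n=1$. By the Poincar\'e--Miranda theorem,
  $f_1,\dots,f_m$ have a common zero on $[0,1]^m\times\{0\}$. But
  disjointness gives $|f_n|=\psi_n^++\psi_n^-$, so that $\sum_n|f_n|=1$, a
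  contradiction.
\end{proof}

\section*{Appendix}

We prove the two lemmas in an arbitrary $\infty$-topos. Both proofs use the
equivalence
\[
  P\star P'\simeq\Sigma(P\wedge P')
\]
for pointed $P$ and $P'$. To obtain it, note that the span
$P\leftarrow P\vee P'\to P'$ has contractible pushout. It maps to the span
$P\leftarrow P\times P'\to P'$, with cofibre $1\leftarrow P\wedge P'\to1$.
Now take pushouts.

\begin{proof}[Proof of Lemma~\ref{wedge}]
  Write $p\colon Y\vee Z\to Y\times Z$ for the canonical map, and
  $\iota_Y,\iota_Z$ for the inclusions into the wedge.

  (i) The wedge is the pushout of $Y\leftarrow1\to Z$ over $Y\times Z$.
  Pulling this span back along the base point of $Y\times Z$ gives the span
  of projections $\Omega Z\leftarrow\Omega Y\times\Omega Z\to\Omega Y$. Since
  colimits are universal,
  $F\simeq\Omega Y\star\Omega Z\simeq\Sigma(\Omega Y\wedge\Omega Z)$.

  (ii) Use the cogroup structure of $\Sigma(Y\times Z)$ to form
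  \[
    r=\Sigma(\iota_Y\mathrm{pr}_Y)+\Sigma(\iota_Z\mathrm{pr}_Z)
    \colon\Sigma(Y\times Z)\longrightarrow\Sigma(Y\vee Z).
  \]
  The composite $r\circ\Sigma p$ restricts to $\Sigma\iota_Y$ on $\Sigma Y$
  and to $\Sigma\iota_Z$ on $\Sigma Z$, so it is homotopic to the identity.
  Hence $\Sigma i\simeq r\circ\Sigma(pi)$, which is null because $pi$ is.

  (iii) The map $\Omega p$ has the pointed section
  $\sigma\colon\Omega Y\times\Omega Z\to\Omega(Y\vee Z)$ given by multiplying
  $\Omega\iota_Y$ and $\Omega\iota_Z$. Consider
  \[
    \mu\colon\Omega F\times\Omega(Y\times Z)\longrightarrow\Omega(Y\vee Z),
    \qquad (u,v)\longmapsto\Omega i(u)\cdot\sigma(v).
  \]
  This is a map over $\Omega(Y\times Z)$. To see that it is an equivalence,
  apply $\Map(W,-)$ for an arbitrary object $W$, and so reduce to a fibre
  sequence of loop spaces. There, the map induced on the fibres over $v$ is
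  translation by $\sigma(v)$, which is an equivalence. The restriction of
  $\mu$ to $\Omega F$ is $\Omega i$, so $\mathrm{pr}_1\circ\mu^{-1}$ is a
  retraction of $\Omega i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{join}]
  The pointed object $SP$ is the cofibre of $P_+\to1_+$. As the smash product
  preserves colimits in each variable, $SP\wedge SP'$ is the cofibre of the
  pushout-product of $P_+\to1_+$ and $P'_+\to1_+$. That map is
  $(P\star P')_+\to1_+$, whose cofibre is $S(P\star P')$.

  For the second statement, let $P$ be $m$-connected with $m\geqslant-1$, and
  let $E$ be inhabited. We claim that $P\star E$ is $(m+1)$-connected. This
  can be checked after pulling back along the effective epimorphism
  $P\times E\to1$, so we may suppose that $P$ and $E$ are pointed. For every
  pointed $m$-truncated object $Z$, the object of pointed maps from $P$ to
  $Z$ is contractible. By adjunction, so is the space of pointed maps
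  $P\wedge E\to Z$. Thus $P\wedge E$ is $m$-connected, and its suspension
  $P\star E$ is $(m+1)$-connected, as claimed. By induction, a join of $n$
  inhabited objects is $(n-2)$-connected. Since truncations preserve
  colimits, the join of an infinite sequence is $\infty$-connected.
\end{proof}

\end{document}
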